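\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[text={6.3in,8.6in},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{den}[thm]{Definition}
\newtheorem{oss}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bM}{\partial_\infty M}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Classification of bounded solutions and stochastic incompleteness]{A classification of bounded solutions to nonlinear diffusion equations on stochastically incomplete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Stochastic incompleteness; filtration equation; Martin boundary; boundary traces; Fatou theorem; parabolic manifolds.}

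\begin{abstract}
Grillo, Ishige, Muratori and Punzo proved that a Riemannian manifold $M$ is stochastically incomplete exactly when the Cauchy problem for $\partial_tu=\Delta\phi(u)$ has more than one bounded solution. We determine all of these solutions. On an arbitrary manifold, for every continuous, nondecreasing and nonconstant $\phi$ and every bounded initial datum, they are in order-preserving bijection with the admissible functions on $\Gamma\times(0,T)$, where $\Gamma$ is the part of the Martin boundary that Brownian motion reaches in finite time. We prove stability estimates and a Fatou theorem for this correspondence. If $\phi$ has a jump, we show that uniqueness for all bounded data is equivalent to parabolicity instead. Finally, we identify the continuous functions $f$ for which $\Delta w=f(w)$ characterizes stochastic incompleteness. This removes a monotonicity assumption and answers a question of the same authors in the negative.
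\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a connected noncompact Riemannian manifold without boundary, of dimension $N\ge2$; completeness is not assumed. Denote by $T_t$ its minimal heat semigroup. One calls $M$ \emph{stochastically complete} when $T_t1\equiv1$ for all $t>0$, and \emph{stochastically incomplete} otherwise. In the second case Brownian paths reach infinity in finite time with positive probability. It is classical that this happens if and only if bounded solutions to the heat equation are not determined by their initial values, and also if and only if $\Delta U=U$ has a nontrivial bounded solution, see \cite{G1,G2}.

Grillo, Ishige, Muratori and Punzo \cite{GIMP}, extending \cite{GIM} and \cite{PRS}, showed that linearity plays no role in these equivalences. Consider the \emph{filtration equation}
\begin{equation}\label{pp}
\begin{cases}
\partial_tu=\Delta\phi(u)&\text{in } Q_T:=M\times(0,T)\,,\\
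u=u_0&\text{on } M\times\{0\}\,,
\end{cases}
\end{equation}
where $T\in(0,+\infty]$, $u_0\in L^\infty(M)$ and $\phi$ is continuous, nondecreasing and nonconstant. It includes the porous medium equation, the fast diffusion equation and the Stefan problems. By \cite[Theorem 1.7]{GIMP}, bounded solutions to \eqref{pp} are unique if $M$ is stochastically complete, and there are infinitely many of them otherwise. Theorems 1.1 and 1.4 of \cite{GIMP} are analogous statements for
\begin{equation}\label{ell}
\Delta w=f(w)\qquad\text{in } M\,.
\end{equation}

Our aim is to replace the alternative ``one or infinitely many'' by a \emph{description of all bounded solutions}, with no further assumption on $M$, $\phi$ or $u_0$. We show that every bounded solution to \eqref{pp} has a trace on a set $\Gamma\times(0,T)$, where $\Gamma$ is a subset of the Martin boundary that depends on $M$ only. The trace determines the solution, and every measurable function with values in a compact subset of $\phi(\R)$ is a trace. This is Theorem \ref{teo-par}, our main result. The manifold is stochastically complete exactly when $\Gamma$ is negligible, so \cite[Theorem 1.7]{GIMP} is a consequence. The solutions built in its proof are those whose trace is a constant.

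We also settle the role of the remaining hypotheses of \cite{GIMP}. If $\phi$ is \emph{discontinuous}, uniqueness characterizes \emph{parabolicity} (Theorem \ref{teo-jump}). For \eqref{ell}, monotonicity of $f$ is not needed to produce solutions, whereas the sign condition imposed on $f$ in \cite{GIMP} is necessary (Theorem \ref{teo-f}). The latter fact solves the problem left open in \cite[Remark 1.6]{GIMP}.

\smallskip

We now describe the closest earlier work. The results of \cite{GIMP} were carried over to graphs by Schmidt and Zimmermann \cite{SZ} in the elliptic case, and by Bianchi, Hua, Setti and Wojciechowski \cite{BHSW} in the parabolic case, where nonuniqueness is again obtained from constant values at infinity. Characterizations by fractional equations are due to Chen and Hua \cite{CH}. For the filtration equation with a decaying density in $\R^N$, conditions at infinity that depend at most on time were studied in \cite{EK,Pu,GMP}. The idea of imposing them on $\int_0^t\phi(u)\,ds$ comes from that literature. See \cite{GMV} for a related uniqueness result for the porous medium equation under very negative curvature. These works construct or single out particular solutions. To our knowledge, a description of all solutions in terms of the Martin boundary was available only for linear diffusions: Murata \cite{Mu} and Mendez-Hernandez and Murata \cite{MM} represent all nonnegative solutions, under intrinsic ultracontractivity and a semismall perturbation hypothesis, respectively. The splitting of an ideal boundary into an exit part and a passive part goes back to Feller \cite{Fe}, and the linear facts in Subsection \ref{sub-ell} belong to that circle of ideas. For elliptic equations, correspondences between solutions and harmonic functions are known, see \cite{GH,Gh,HB}. Theorem \ref{teo-ell} is a variant of them, which we need for Theorem \ref{teo-f}.

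\smallskip

The main obstacle is that no superposition principle is available, while $\phi$ may be flat on intervals and need not be Lipschitz. We work with $w=\int_0^t\phi(u)\,ds$, which solves the dual equation $\partial_tw=\phi(\Delta w+u_0)$. Since $w$ and $\Delta w$ are bounded, $w$ differs from a harmonic function by at most a multiple of a fixed function $\rho$, which acts as a distance from $\Gamma$. This yields the trace. The key step is a global maximum principle for the dual equation, Proposition \ref{pmp}, by which an error of size $\rho$ can be discarded. Its proof combines barriers of Khas'minskii type (cf.~\cite{MV}) with a local maximum principle for degenerate measurable coefficients. Existence follows from smooth approximations and Minty's monotonicity device.

\subsection{Statements of the main results}
Set
\[
\rho(x):=\int_0^{+\infty}e^{-t}\,T_t1(x)\,dt\,,\qquad \sigma(x):=\lim_{t\to+\infty}T_t1(x)\,.
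\]
Let $\bM$ be the Martin boundary, $\omega_x$ the harmonic measure seen from $x$, and $\omega:=\omega_o$ for a fixed $o\in M$. Write $Pg(x):=\int_{\bM}g\,d\omega_x$. By Proposition \ref{exit} there is a Borel set $\Gamma\subset\bM$, unique up to null sets, such that
\begin{equation}\label{gamma}
P\chi_\Gamma=1-\sigma\,.
\end{equation}
We call it the \emph{exit boundary}. As $T_t1$ is nonincreasing in $t$,
\begin{equation}\label{sc}
M\text{ is stochastically complete}\iff\omega(\Gamma)=0\,.
\end{equation}
The set $\Gamma$ carries the measure $\omega$, and functions on $\Gamma$ are extended by zero when $P$ is applied to them. If $\omega(\Gamma)=0$, then $L^\infty(\Gamma)$ has a single element. We say that $w\in L^\infty(M)$ has \emph{trace} $g\in L^\infty(\Gamma)$ if
\[
|w-Pg|\le C\rho\quad\text{in } M\,,\qquad\text{for some } C>0\,.
\]
For instance, if $M$ is a smooth bounded domain of $\R^N$, then $\Gamma$ is its topological boundary and $\rho$ is comparable to the distance from it.

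We begin with the elliptic results.

\begin{thm}\label{teo-ell}
Let $a<b$ and let $f:[a,b]\to\R$ be continuous, with $f(a)\le0\le f(b)$. Every solution to \eqref{ell} with $a\le w\le b$ has a unique trace, and the traces so obtained are exactly the functions $g\in L^\infty(\Gamma)$ with $a\le g\le b$.

If in addition $f$ is nondecreasing and has only one zero, then two such solutions satisfy $w_1\le w_2$ if and only if their traces satisfy $g_1\le g_2$. In particular, the trace determines the solution.
\end{thm}

Thus the nonnegative bounded solutions in \cite[Theorem 1.1]{GIMP} are parametrized by the positive cone of $L^\infty(\Gamma)$. Next, for a continuous $f:\R\to\R$, write $w^*:=\operatorname{ess\,sup}_Mw$ and consider the following properties, labelled as in \cite{GIMP}:
\begin{itemize}
\item[(a)] $M$ is stochastically incomplete;
\item[(d)] some $w\in L^1_\loc(M)$, with $w^*<+\infty$ and $f(w)\in L^1_\loc(M)$, satisfies $\Delta w\ge f(w)$ and $f(w^*)>0$;
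\item[(d*)] equation \eqref{ell} has infinitely many bounded solutions with $f(w^*)>0$.
\end{itemize}
The hypothesis of \cite[Theorem 1.4]{GIMP} is equivalent to
\begin{equation}\label{H}
f(a)\le0<f(b)\qquad\text{for some } a<b\,,
\end{equation}
as one sees by considering the largest zero of $f$ in $[a,b]$.

\begin{thm}\label{teo-f}
Let $f:\R\to\R$ be continuous.
\begin{enumerate}[(i)]
\item If \eqref{H} holds, then \textup{(a)}, \textup{(d)} and \textup{(d*)} are equivalent.
\item If \eqref{H} fails, then \textup{(d)} implies $\sigma\equiv0$. Conversely, if $\sigma\equiv0$, then \textup{(d)} holds for some continuous and everywhere positive nonlinearity.
\item In every dimension $N\ge2$ there is a complete, stochastically incomplete manifold with $\sigma\not\equiv0$. Hence \textup{(a)} and \textup{(d)} are equivalent on all manifolds if and only if $f$ satisfies \eqref{H}.
\end{enumerate}
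\end{thm}

\begin{oss}[Comparison with \cite{GIMP}]
Property (d*) was obtained in \cite{GIMP} only when $f$ is nondecreasing on a suitable interval. Remark 1.6 there asks whether (a) implies (d) when $f$ has no zeros and $\inf f=0$. By (ii) and (iii) the answer is negative for every such $f$, and one manifold serves as a counterexample for all of them.
\end{oss}

We turn to \eqref{pp}. Let $\mathfrak C$ be the class of continuous, nondecreasing and nonconstant functions $\phi:\R\to\R$. For fixed $T$, let $\mathcal S_\phi(u_0)$ be the set of very weak solutions to \eqref{pp} in $L^\infty(Q_T)$, and let
\[
\mathcal B_\phi:=\left\{g\in L^\infty(\Gamma\times(0,T)):\ \phi(-R)\le g\le\phi(R)\text{ for some } R>0\right\}.
\]
We say that $u\in\mathcal S_\phi(u_0)$ has \emph{trace} $g\in L^\infty(\Gamma\times(0,T))$ if for every $t\in(0,T)$ there is $C_t>0$ such that
\begin{equation}\label{trace}
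\left|\int_0^t\left[\phi(u(\cdot,s))-Pg(\cdot,s)\right]ds\right|\le C_t\,\rho\qquad\text{in } M\,.
\end{equation}

\begin{thm}\label{teo-par}
Let $\phi\in\mathfrak C$, $T\in(0,+\infty]$ and $u_0,\tilde u_0\in L^\infty(M)$.
\begin{enumerate}[(i)]
\item \emph{(Classification.)} Every $u\in\mathcal S_\phi(u_0)$ has a unique trace $g$, and $u\mapsto g$ is a bijection from $\mathcal S_\phi(u_0)$ onto $\mathcal B_\phi$.
\item \emph{(Comparison.)} Let $u\in\mathcal S_\phi(u_0)$ and $\tilde u\in\mathcal S_\phi(\tilde u_0)$ have traces $g$ and $\tilde g$. Then $u\le\tilde u$ if and only if $u_0\le\tilde u_0$ and $g\le\tilde g$.
\item \emph{(Stability.)} If $u,\tilde u\in\mathcal S_\phi(u_0)$ have traces $g,\tilde g$, then for all $\tau\in(0,T)$ and $x\in M$
\begin{gather}
\int_0^\tau|\phi(u)-\phi(\tilde u)|(x,s)\,ds\le\int_0^\tau\!\!\int_\Gamma|g-\tilde g|\,d\omega_x\,ds\,,\label{L1}\\
\sup_{t\le\tau}\left\|\int_0^t[\phi(u)-\phi(\tilde u)]\,ds\right\|_{L^\infty(M)}=\sup_{t\le\tau}\left\|\int_0^t[g-\tilde g]\,ds\right\|_{L^\infty(\Gamma)}.\label{iso}
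\end{gather}
\item \emph{(Continuity.)} Let $|u_{0,n}|\le R$ and $\phi(-R)\le g_n\le\phi(R)$, with $u_{0,n}\to u_0$ and $g_n\to g$ weakly$^*$. Then the corresponding solutions satisfy $u_n\to u$ weakly$^*$ in $L^\infty(Q_T)$ and $\phi(u_n)\to\phi(u)$ strongly in $L^1_\loc(M\times[0,T))$.
\end{enumerate}
\end{thm}

Here and below, $\phi(u)(x,\cdot)$ is defined for \emph{every} $x$ through the precise representative introduced in Subsection \ref{notation}. The set $\mathcal B_\phi$ does not involve $u_0$, and it depends on $\phi$ only through $\phi(\R)$. Together with \eqref{sc}, this gives the following.

\begin{cor}
Let $\phi,\tilde\phi\in\mathfrak C$ and $u_0,\tilde u_0\in L^\infty(M)$. If $M$ is stochastically complete, $\mathcal S_\phi(u_0)$ has exactly one element. Otherwise it contains an order-isomorphic copy of $L^\infty((0,T);[0,1])$. If $\phi(\R)=\tilde\phi(\R)$, matching traces defines an order isomorphism between $\mathcal S_\phi(u_0)$ and $\mathcal S_{\tilde\phi}(\tilde u_0)$.
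\end{cor}

For example, the bounded solutions to the porous medium, fast diffusion or two-phase Stefan equation with a given initial datum correspond one-to-one to the bounded solutions to the heat equation with zero initial datum.

Condition \eqref{trace} only involves time averages. Nevertheless, the trace is attained strongly. Let $X_r$ be the Brownian motion generated by $\Delta$, let $\zeta$ be its lifetime and $X_\zeta\in\bM$ its limit point.

\begin{thm}\label{teo-fatou}
Let $M$ be stochastically incomplete, let $\phi\in\mathfrak C$, and let $u\in\mathcal S_\phi(u_0)$ have trace $g$. For any starting point, the events $\{\zeta<+\infty\}$ and $\{X_\zeta\in\Gamma\}$ coincide up to a null set, and almost surely on them
\[
\lim_{r\uparrow\zeta}\int_0^\tau\left|\phi(u)(X_r,t)-g(X_\zeta,t)\right|dt=0\qquad\forall\tau\in(0,T)\,.
\]
\end{thm}

Our last result covers the nondecreasing nonlinearities that have jumps. As usual, $\phi$ is then read as the maximal monotone graph $\overline\phi(r):=[\phi(r-),\phi(r+)]$. Recall that $M$ is \emph{parabolic} if it has no positive Green function.

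\begin{thm}\label{teo-jump}
Let $\phi:\R\to\R$ be nondecreasing and not continuous, and let $T\in(0,+\infty]$. Problem \eqref{pp} has a bounded solution for every $u_0\in L^\infty(M)$. This solution is unique for every $u_0\in L^\infty(M)$ if and only if $M$ is parabolic.
\end{thm}

\begin{oss}[Assumptions on $\phi$]
For an arbitrary nondecreasing and nonconstant $\phi$, uniqueness for all bounded data therefore holds exactly when either $M$ is parabolic, or $M$ is stochastically complete and $\phi$ is continuous. In particular, Theorem \ref{teo-par} fails in $\R^3$ for every discontinuous $\phi$. We do not classify the solutions in the discontinuous case.
\end{oss}

\subsection{Notation and basic definitions}\label{notation}
The volume measure is $\V$. Differential equations and inequalities are meant in the sense of distributions. We fix an exhaustion $E_1\Subset E_2\Subset\cdots$ of $M$ by precompact smooth domains. The following known facts will be used.

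\begin{enumerate}[(F1)]
\item \emph{Resolvents} \cite[Chapters 5 and 8]{G2}. For $\lambda>0$ the function
\[
\rho_\lambda:=\lambda\int_0^{+\infty}e^{-\lambda t}\,T_t1\,dt=\int_0^{+\infty}e^{-t}\,T_{t/\lambda}1\,dt
\]
is smooth, takes values in $(0,1]$ and solves $\Delta\rho_\lambda=\lambda(\rho_\lambda-1)$. It is the increasing limit of the solutions $\rho_{\lambda,k}\in C^\infty(\overline E_k)$ to the same equation in $E_k$ that vanish on $\partial E_k$.

\item \emph{Poisson--Martin representation} \cite{An,Do}. The $\omega_x$ are mutually absolutely continuous Borel probability measures on the compact metric space $\bM$. The map $P$ is a linear bijection from $L^\infty(\bM,\omega)$ onto the bounded harmonic functions, and $Pg\ge0$ if and only if $g\ge0$. If $M$ is parabolic, we let $\bM$ be a point.

\item \emph{Limits along paths} \cite{An,Do}. If $M$ is nonparabolic, Brownian motion started at $x$ converges almost surely, as $r\uparrow\zeta$, to a point $X_\zeta\in\bM$ with law $\omega_x$. If $v$ is bounded, continuous and superharmonic, with greatest harmonic minorant $Pg$, then $v(X_r)\to g(X_\zeta)$ almost surely.

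\item \emph{Kato's inequality} \cite{Br}, \cite[Proposition 4.1]{PVV}. If $z,F\in L^1_\loc(M)$ and $\Delta z\ge F$, then $\Delta z^+\ge\chi_{\{z>0\}}F$.

\item \emph{Nondegenerate problems} \cite[Chapter V]{LSU}, \cite[Chapter 3]{V}. Let $\varphi$ be smooth with $\varphi'>0$. Consider $\partial_tu=\Delta\varphi(u)$ in $E_k\times(0,+\infty)$, with bounded smooth initial and Dirichlet data that equal one and the same constant near $\partial E_k\times\{0\}$. This problem has a solution which is smooth up to the boundary, and ordered data give ordered solutions.
\end{enumerate}

Note that $\rho=\rho_1$ and $\lambda\rho\le\rho_\lambda\le\rho$ for $\lambda\le1$. Moreover $\rho_\lambda\downarrow\sigma$ as $\lambda\downarrow0$. Since $|\Delta\rho_\lambda|\le\lambda$, this convergence is locally uniform, and $\sigma$ is harmonic with $0\le\sigma\le\rho$.

\begin{den}\label{def-sol}
Let $\phi:\R\to\R$ be nondecreasing. A function $u\in L^\infty(Q_T)$ is a (very weak) solution to \eqref{pp} if there is $p\in L^\infty(Q_T)$, with $p\in\overline\phi(u)$ a.e., such that
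\begin{equation}\label{vw}
\int_0^T\!\!\int_M\left(u\,\partial_t\xi+p\,\Delta\xi\right)d\V dt=-\int_Mu_0\,\xi(\cdot,0)\,d\V\qquad\forall\xi\in C^2_c(M\times[0,T))\,.
\end{equation}
\end{den}

For continuous $\phi$ we have $p=\phi(u)$, and this is the definition of \cite{GIMP}. We call $w:=\int_0^tp\,ds$ the \emph{primitive} of the solution. Identity \eqref{vw} is equivalent to
\begin{equation}\label{dual}
\Delta w=u-u_0\qquad\text{in } Q_T\,.
\end{equation}
In one direction, take $\xi=\int_t^T\eta\,ds$ with $\eta\in C_c^\infty(Q_T)$. In the other, test \eqref{dual} at almost every time with $\partial_t\xi$, for smooth $\xi$, integrate by parts in $t$ and use density. Since $w\to0$ uniformly as $t\downarrow0$, \eqref{dual} also gives
\begin{equation}\label{init}
\frac1t\int_0^tu(\cdot,s)\,ds\to u_0\qquad\text{in distributions, as } t\downarrow0\,.
\end{equation}

Let $\mathcal D:=\{w\in L^\infty(M):\Delta w\in L^\infty(M)\}$. For an open set $\Omega\subset M$ and a finite $\tau$, let $\mathcal X_\tau(\Omega)$ be the space of functions $w=\int_0^tp\,ds$ such that $p$ and $\Delta w$ belong to $L^\infty(\Omega\times(0,\tau))$. For such $w$ the map $t\mapsto w(\cdot,t)$ is Lipschitz into $L^\infty(\Omega)$, so the bound on $\Delta w(\cdot,t)$ holds for every $t\in[0,\tau]$. By interior elliptic estimates, $w(\cdot,t)$ is bounded in $W^{2,q}_\loc$ for all $q<\infty$, hence in $C^{1,1/2}_\loc$, uniformly in $t$. We always use the representative for which $w$ and $\nabla w$ are continuous in $\Omega\times[0,\tau]$.

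For every $x$ the function $w(x,\cdot)$ is then Lipschitz, and its derivative is the \emph{precise representative} $p(x,\cdot)$. If $p\le\tilde p$ a.e., then $\tilde w-w$ is nondecreasing in $t$ for every $x$, by continuity. Hence the precise representatives are ordered for every $x$ and almost every $t$.

\smallskip

Section \ref{aux} states the auxiliary results. They are proved in Sections \ref{pf-ell} (elliptic) and \ref{pf-par} (parabolic), and the theorems are deduced from them in Section \ref{pf-main}.

\section{Auxiliary trace, comparison and existence results}\label{aux}

\subsection{Elliptic problems}\label{sub-ell}
On a stochastically complete manifold $\rho\equiv1$, and the first statement is the familiar Liouville property. In general, $\rho$ takes the place of the constants.

\begin{pro}\label{emp}
Let $\lambda\in(0,1]$ and $z\in L^1_\loc(M)$. If $\Delta z\ge\lambda z$ and $z\le C\rho$ for some $C>0$, then $z\le0$.
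\end{pro}

\begin{pro}\label{exit}
\begin{enumerate}[(i)]
\item If $h$ is subharmonic, $h\le A$ and $h\le C\rho$ for some $A,C>0$, then $h\le A\sigma$. In particular, $\sigma$ is the greatest harmonic minorant of $\rho$.
\item There is a Borel set $\Gamma\subset\bM$, unique up to null sets, satisfying \eqref{gamma}.
\item If $q\in L^\infty(\bM)$, $c\in\R$ and $Pq\le c+C\rho$, then $q\le c$ a.e.~on $\Gamma$.
\end{enumerate}
\end{pro}

\begin{pro}\label{tr}
\begin{enumerate}[(i)]
\item If $z\in C(\overline E_k)$ vanishes on $\partial E_k$ and $\Delta z\in L^\infty(E_k)$, then $|z|\le(\|z\|_\infty+\|\Delta z\|_\infty)\,\rho$ in $E_k$.
\item Every $w\in\mathcal D$ has a unique trace $\gamma w\in L^\infty(\Gamma)$, and
\begin{equation}\label{tr-est}
|w-P\gamma w|\le\left(3\|w\|_\infty+\|\Delta w\|_\infty\right)\rho\,.
\end{equation}
The map $\gamma$ is linear and order preserving, and $\gamma1=1$.
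\end{enumerate}
\end{pro}

\subsection{Parabolic problems}
Uniqueness and both stability estimates rest on the following maximum principle.

\begin{pro}\label{pmp}
Let $Z\in\mathcal X_\tau(M)$. Assume that for every $\varepsilon>0$ there is $\delta>0$ such that
\begin{equation}\label{epsdelta}
\Delta Z\ge\delta\qquad\text{a.e.~in }\{\partial_tZ>\varepsilon\}\,.
\end{equation}
If $Z\le c+C\rho$ in $Q_\tau$ for some $c\ge0$ and $C>0$, then $Z\le c$ in $Q_\tau$.
\end{pro}

The next identity replaces energy estimates, which are not part of Definition \ref{def-sol}.

\begin{pro}\label{energy}
If $w\in\mathcal X_\tau(\Omega)$, $\eta\in C_c^\infty(\Omega)$ and $t\in(0,\tau]$, then
\begin{equation}\label{en}
\int_0^t\!\!\int_\Omega\eta\,\partial_tw\,\Delta w\,d\V ds=-\frac12\int_\Omega\eta\,|\nabla w(\cdot,t)|^2\,d\V-\int_0^t\!\!\int_\Omega\partial_tw\,\nabla\eta\cdot\nabla w\,d\V ds\,.
\end{equation}
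\end{pro}

It yields a compactness result, in which functions are extended by zero outside their domains.

\begin{pro}\label{comp}
Let $\phi_n,\phi:\R\to\R$ be nondecreasing, with $\phi_n\to\phi$ at every continuity point of $\phi$. Let $\Omega_n$ be a nondecreasing sequence of open sets with union $M$. Let $u_n$ and $p_n=\phi_n(u_n)$ be uniformly bounded in $\Omega_n\times(0,T)$, and suppose that $w_n:=\int_0^tp_n\,ds$ satisfies $\Delta w_n=u_n-u_{0,n}$ there, where $u_{0,n}\to u_0$ weakly$^*$ in $L^\infty(M)$.

Then, along a subsequence, $u_n$ converges weakly$^*$ to a solution $u$ to \eqref{pp}, and $w_n$ converges to a primitive of $u$ locally uniformly in $M\times[0,T)$. If $\phi_n=\phi$ is continuous, then also $\phi(u_n)\to\phi(u)$ in $L^1_\loc(M\times[0,T))$.
\end{pro}

\begin{pro}\label{exi}
Let $\phi:\R\to\R$ be nondecreasing and let $a\le u_0\le b$. Then \eqref{pp} has a solution with $a\le u\le b$. If $\phi$ is continuous and $g\in L^\infty(\Gamma\times(0,T))$ satisfies $\phi(a)\le g\le\phi(b)$, the solution can be chosen with trace $g$. Given two such pairs of data with $u_0\le\tilde u_0$ and $g\le\tilde g$, the solutions can be chosen so that $u\le\tilde u$.
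\end{pro}

\section{Proofs for elliptic problems}\label{pf-ell}

\begin{proof}[Proof of Proposition \ref{emp}]
Put $y:=(C/\lambda)\rho_\lambda-z$. Then $y\ge0$ and $(\lambda-\Delta)y\ge C$. Given $0\le\eta\in C_c^\infty(E_k)$, let $\xi\ge0$ solve $(\lambda-\Delta)\xi=\eta$ in $E_k$, with $\xi=0$ on $\partial E_k$. Take smooth convex functions $\Theta_j$ that vanish on $(-\infty,1/j]$, with $0\le\Theta_j'\le1$ and $\Theta_j(r)\to r^+$. Then $0\le\Theta_j(\xi)\in C_c^\infty(E_k)$. Convexity gives $\Theta_j(\xi)\le\xi\,\Theta_j'(\xi)$ and $\Delta\Theta_j(\xi)\ge\Theta_j'(\xi)\Delta\xi$, so that $(\lambda-\Delta)\Theta_j(\xi)\le\Theta_j'(\xi)\,\eta\le\eta$. Therefore
\[
\int_My\,\eta\,d\V\ge\int_My\,(\lambda-\Delta)\Theta_j(\xi)\,d\V\ge C\int_{E_k}\Theta_j(\xi)\,d\V\,.
\]
As $j\to\infty$, the last term tends to $C\int_{E_k}\xi\,d\V$, which equals $(C/\lambda)\int_{E_k}\rho_{\lambda,k}\,\eta\,d\V$ by Green's formula. Thus $y\ge(C/\lambda)\rho_{\lambda,k}$ in $E_k$. Letting $k\to\infty$ we get $z\le0$.
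\end{proof}

\begin{proof}[Proof of Proposition \ref{exit}]
(i) For $\lambda\in(0,1]$, the function $z:=h-A\rho_\lambda$ satisfies $z\le C\rho$ and $\Delta z\ge\lambda(A-A\rho_\lambda)\ge\lambda z$. Proposition \ref{emp} gives $h\le A\rho_\lambda$, and we let $\lambda\downarrow0$.

(ii) By (F2), $\sigma=Pq$ with $0\le q\le1$. For $n\in\mathbb N$, the harmonic function $P(1\wedge nq)$ is at most $1$ and at most $n\rho$, hence at most $\sigma$ by (i). Thus $1\wedge nq\le q$ for every $n$, and $q$ only takes the values $0$ and $1$. Set $\Gamma:=\{q=0\}$. Uniqueness follows from the injectivity of $P$.

(iii) By (i), $P(q-c)\le A\sigma=P(A\chi_{\bM\setminus\Gamma})$ for some $A>0$. Now apply (F2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{tr}]
(i) Let $B:=\|z\|_\infty+\|\Delta z\|_\infty$. Since $(1-\Delta)\rho=1$, the functions $y:=\pm z-B\rho$ satisfy $\Delta y\ge y$ in $E_k$ and $y\le0$ on $\partial E_k$. The maximum principle gives $y\le0$.

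(ii) Recall that $w\in C^1(M)$. Let $h_k$ be harmonic in $E_k$ and equal to $w$ on $\partial E_k$. Then $|h_k|\le\|w\|_\infty$, and (i) gives $|w-h_k|\le(2\|w\|_\infty+\|\Delta w\|_\infty)\rho$. A subsequence of $\{h_k\}$ converges locally uniformly to a harmonic function $Pq$, with $|q|\le\|w\|_\infty$. Let $\gamma w$ be the restriction of $q$ to $\Gamma$. Since $|Pq-P\gamma w|\le\|w\|_\infty\,\sigma\le\|w\|_\infty\,\rho$, we obtain \eqref{tr-est}.

If $w_1\le w_2$ have traces $g_1,g_2$, then $P(g_1-g_2)\le C\rho$, so $g_1\le g_2$ by Proposition \ref{exit}(iii). This proves that traces preserve order and are unique. Linearity follows from uniqueness, and $\gamma1=1$ because $0\le1-P\chi_\Gamma=\sigma\le\rho$.
\end{proof}

\section{Proofs for parabolic problems}\label{pf-par}

We start with a local maximum principle. It is akin to those derived from the parabolic Aleksandrov--Bakel'man estimate \cite{Ts}. We prove it directly, regularizing the coefficient as in the duality method of \cite[Chapter 6]{V}.

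\begin{lem}\label{local}
Let $E\Subset M$ be a smooth domain and $D:=E\times(0,\tau)$. Let $V$ be Lipschitz in $\overline D$, with $\Delta V\in L^\infty(D)$ and $V\le0$ on $(\overline E\times\{0\})\cup(\partial E\times[0,\tau])$. If $0\le\mu\in L^\infty(D)$ and $\partial_tV\le\mu\,\Delta V$ a.e.~in $\{V>0\}$, then $V\le0$.
\end{lem}

\begin{proof}
Adding $1/n$ to a nonnegative smooth approximation of $\mu$, we find $\mu_n\in C^\infty(\overline D)$ with $\mu_n\ge1/n$ and $\|\mu_n-\mu\|_{L^2(D)}\le C/n$. Set $F_n:=|\mu-\mu_n|\,|\Delta V|$. Let $z_n\in H^1((0,\tau);L^2(E))\cap L^2((0,\tau);H^2(E)\cap H^1_0(E))$ solve the uniformly parabolic linear problem
\[
\partial_tz_n-\mu_n\Delta z_n=F_n\quad\text{in } D\,,\qquad z_n(\cdot,0)=0\,.
\]
Since $F_n\ge0$, we have $z_n\ge0$. Multiplying by $-\Delta z_n$ and using Young's inequality, we get
\[
\sup_{t\le\tau}\int_E|\nabla z_n(\cdot,t)|^2\,d\V\le\frac12\iint_D\frac{F_n^2}{\mu_n}\,d\V dt\le\frac{C^2\,\|\Delta V\|_\infty^2}{2n}\,.
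\]
By Poincar\'e's inequality, $z_n\to0$ in $L^2(D)$.

Let $Y:=(V-z_n)^+$. As $0\le Y\le V^+$, this function vanishes at $t=0$ and belongs to $H^1_0(E)$ for a.e.~$t$. In $\{Y>0\}\subset\{V>0\}$ we have
\[
(\partial_t-\mu_n\Delta)(V-z_n)\le(\mu-\mu_n)\Delta V-F_n\le0\,.
\]
Multiplying by $2Y/\mu_n$ and integrating over $E$ yields
\[
\frac d{dt}\int_E\frac{Y^2}{\mu_n}\,d\V+2\int_E|\nabla Y|^2\,d\V\le\left\|\frac{\partial_t\mu_n}{\mu_n}\right\|_\infty\int_E\frac{Y^2}{\mu_n}\,d\V\,.
\]
Gronwall's lemma gives $Y=0$, that is $V\le z_n$. It remains to let $n\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pmp}]
Fix $\varepsilon>0$ and let $\delta$ be as in \eqref{epsdelta}. Choose $\lambda\in(0,1]$ such that $\lambda\|Z\|_\infty\le\delta/2$, and set
\[
\kappa_k:=\frac C\lambda\left(\rho_\lambda-\rho_{\lambda,k}\right)\in C^\infty(\overline E_k)\,.
\]
By (F1), $\kappa_k\ge0$ and $\Delta\kappa_k=\lambda\kappa_k$ in $E_k$, $\kappa_k\ge C\rho$ on $\partial E_k$, and $\kappa_k\to0$ pointwise as $k\to\infty$. Hence
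\[
V:=Z-c-\varepsilon t-\kappa_k
\]
is nonpositive on the parabolic boundary of $E_k\times(0,\tau)$. It also has the regularity required in Lemma \ref{local}.

In $\{V>0\}$ we have $\kappa_k\le\|Z\|_\infty$, so that $\Delta\kappa_k\le\delta/2$. In $\{\partial_tV>0\}$ we have $\partial_tZ>\varepsilon$, so that $\Delta Z\ge\delta$. Thus $\Delta V\ge\delta/2$ a.e.~in the intersection of these two sets. Since $\partial_tV\le\|\partial_tZ\|_\infty$, it follows that
\[
\partial_tV\le\mu\,\Delta V\quad\text{a.e.~in }\{V>0\}\,,\qquad\text{where }\ \mu:=\frac{2\|\partial_tZ\|_\infty}{\delta}\,\chi_{\{\partial_tV>0\}}\,.
\]
Lemma \ref{local} gives $Z\le c+\varepsilon t+\kappa_k$ in $E_k\times(0,\tau)$. We let $k\to\infty$ and then $\varepsilon\downarrow0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{energy}]
Extend $w$ by zero to negative times and set $w^h:=h^{-1}\int_{t-h}^tw\,ds$. Then $w^h(\cdot,0)=0$, and $\partial_tw^h$ is continuous together with its spatial gradient. So \eqref{en} holds for $w^h$, by an integration by parts in space. As $h\downarrow0$, we have $\partial_tw^h\to\partial_tw$ and $\Delta w^h\to\Delta w$ in $L^2(\operatorname{supp}\eta\times(0,\tau))$, while $\nabla w^h\to\nabla w$ uniformly on $\operatorname{supp}\eta\times[0,\tau]$. The identity therefore passes to the limit.
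\end{proof}

\begin{proof}[Proof of Proposition \ref{comp}]
Along a subsequence, $u_n\to u$ and $p_n\to p$ weakly$^*$ in $L^\infty(Q_T)$. Then $w:=\int_0^tp\,ds$ satisfies \eqref{dual}. On compact subsets of $M\times[0,T)$ the functions $w_n$ are eventually equi-Lipschitz in time and bounded in $C^{1,1/2}$ in space. By the Ascoli--Arzel\`a theorem and interpolation, $w_n\to w$ and $\nabla w_n\to\nabla w$ uniformly on such sets.

Let $\eta\in C_c^\infty(M)$ and $t\in(0,T)$. For large $n$, \eqref{en} gives
\[
\int_0^t\!\!\int_M\eta\,p_nu_n\,d\V ds=\int_M\eta\left[u_{0,n}\,w_n(\cdot,t)-\tfrac12|\nabla w_n(\cdot,t)|^2\right]d\V-\int_0^t\!\!\int_Mp_n\nabla\eta\cdot\nabla w_n\,d\V ds\,,
\]
and the same identity holds for $p,u,u_0,w$. Each term on the right converges to its counterpart. The functions $\eta\,\chi_{(0,t)}$ span a dense subspace of $L^1(Q_T)$, whence
\begin{equation}\label{prod}
p_nu_n\to p\,u\qquad\text{weakly$^*$ in } L^\infty(Q_T)\,.
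\end{equation}
Let $r$ be a continuity point of $\phi$. From $(p_n-\phi_n(r))(u_n-r)\ge0$ in $\Omega_n\times(0,T)$ and \eqref{prod}, we obtain $(p-\phi(r))(u-r)\ge0$ a.e.~in $Q_T$. Letting $r$ range over a countable dense set of continuity points, we conclude that $p\in\overline\phi(u)$ a.e. Thus $u$ solves \eqref{pp}.

Finally, let $\phi_n=\phi$ be continuous. By \eqref{prod}, the nonnegative functions $(\phi(u_n)-\phi(u))(u_n-u)$ tend to zero in $L^1_\loc(M\times[0,T))$. By the uniform continuity of $\phi$ on bounded intervals, they are bounded below by a positive constant, independent of $n$, wherever $|\phi(u_n)-\phi(u)|>\varepsilon$. Hence $\phi(u_n)\to\phi(u)$ locally in measure and, being bounded, in $L^1_\loc$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{exi}]
Let $j_n\ge0$ be a standard mollifier on $\R$, supported in $[-1/n,1/n]$, and set
\begin{equation}\label{phin}
\phi_n(r):=(\phi*j_n)(r)+\frac rn\,.
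\end{equation}
These functions are smooth, locally uniformly bounded, satisfy $\phi_n'\ge1/n$, and converge to $\phi$ at its continuity points. Choose $\eta_n\in C_c^\infty(E_n)$ with $0\le\eta_n\le1$ and $\eta_n=1$ in $E_{n-1}$. The smooth functions
\[
u_{0,n}:=a+\eta_n\,T_{1/n}(u_0-a)
\]
take values in $[a,b]$ and converge weakly$^*$ to $u_0$.

Write $g=\phi(a)+(\phi(b)-\phi(a))\,\theta$ with $0\le\theta\le1$. If $\phi(a)=\phi(b)$, or if no trace is prescribed, take $\theta=0$. Extend $\theta$ by zero to $\bM\times\R$, let $\theta_n$ be the convolution in time of $\theta\chi_{\{t>2/n\}}$ with $j_n$, and set
\[
h_n:=\phi_n(a)+(\phi_n(b)-\phi_n(a))\,P\theta_n\,.
\]
The function $h_n$ is smooth in $M\times\R$ and harmonic in $x$. It takes values in $[\phi_n(a),\phi_n(b)]$ and equals $\phi_n(a)$ for $t\le1/n$. By (F5), the problem
\[
\begin{cases}
\partial_tu_n=\Delta\phi_n(u_n)&\text{in } E_n\times(0,+\infty)\,,\\
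u_n=\phi_n^{-1}(h_n)&\text{on }\partial E_n\times(0,+\infty)\,,\\
u_n=u_{0,n}&\text{on } E_n\times\{0\}
\end{cases}
\]
has a smooth solution with $a\le u_n\le b$. By Proposition \ref{comp}, a subsequence converges to a solution $u$ to \eqref{pp} with $a\le u\le b$, and the primitives $w_n$ converge to $w$. Both $u_{0,n}$ and $h_n$ depend monotonically on $(u_0,g)$. So ordered data give ordered approximations and, along a common subsequence, ordered limits.

It remains to identify the trace when $\phi$ is continuous. For fixed $t$, the function $z_n:=w_n(\cdot,t)-\int_0^th_n\,ds$ vanishes on $\partial E_n$ and satisfies
\[
|z_n|\le t\,(\phi_n(b)-\phi_n(a))\,,\qquad|\Delta z_n|=|u_n(\cdot,t)-u_{0,n}|\le b-a\,.
\]
By Proposition \ref{tr}(i), $|z_n|\le C(1+t)\rho$ in $E_n$, with $C$ independent of $n$. Moreover $\int_0^t\theta_n\,ds\to\int_0^t\theta\,ds$ uniformly on $\bM$, so that by \eqref{gamma}
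\[
\int_0^th_n\,ds\to t\,\phi(a)+(\phi(b)-\phi(a))\int_0^tP\theta\,ds=\int_0^tPg\,ds+t\,\phi(a)\,\sigma\,.
\]
Since $0\le\sigma\le\rho$, we obtain \eqref{trace} in the limit.
\end{proof}

\section{Proofs of the main results}\label{pf-main}

We denote by $G_k$ the Green operator of $-\Delta$ in $E_k$ with zero Dirichlet data.

\begin{proof}[Proof of Theorem \ref{teo-ell}]
A solution with $a\le w\le b$ belongs to $\mathcal D$. By Proposition \ref{tr}(ii) it has a unique trace, which lies between $a$ and $b$, and ordered solutions have ordered traces.

\emph{Existence.} Let $a\le g\le b$. The harmonic function $h:=Pg+a\sigma$ takes values in $[a,b]$. Extend $f$ by $f(a)$ to the left of $a$ and by $f(b)$ to the right of $b$. The map $v\mapsto h-G_kf(v)$ is continuous on $C(\overline E_k)$ and has relatively compact range, so it has a fixed point $w_k$ by Schauder's theorem. In the open set $\{w_k>b\}$ we have $\Delta w_k=f(b)\ge0$, and $w_k=b$ on its boundary. This set is therefore empty, and so is $\{w_k<a\}$. Proposition \ref{tr}(i) gives $|w_k-h|\le C\rho$, uniformly in $k$. By interior estimates, a subsequence converges locally uniformly to a solution $w$ with $a\le w\le b$ and $|w-h|\le C\rho$. Its trace is $g$.

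\emph{Comparison.} Let $f$ be nondecreasing with a single zero, which after a translation we take to be $0\in[a,b]$. Put $A:=b-a$. We claim that every solution with values in $[a,b]$ satisfies
\begin{equation}\label{decay}
|w|\le A(1-\sigma)\,.
\end{equation}
For $0<\varepsilon<b$, let $z:=(w-A(1-\sigma)-\varepsilon)^+$. Then $z\le A\sigma\le A\rho$, and (F4) gives $\Delta z\ge f(\varepsilon)\chi_{\{z>0\}}\ge\lambda z$ with $\lambda:=1\wedge(f(\varepsilon)/A)>0$. By Proposition \ref{emp}, $z=0$. Letting $\varepsilon\downarrow0$ we get $w\le A(1-\sigma)$, which is trivial if $b=0$. The lower bound is symmetric.

Now suppose $\gamma w_1\le\gamma w_2$. By (F4) and monotonicity, $y:=(w_1-w_2)^+$ is subharmonic. It is at most $A$ and at most $C\rho$, so $y\le A\sigma$ by Proposition \ref{exit}(i). By \eqref{decay}, also $y\le2A(1-\sigma)$. The least harmonic majorant $Pq$ of $y$ obeys both bounds. By (F2), $q\le A\chi_{\bM\setminus\Gamma}$ and $q\le2A\chi_\Gamma$. Hence $q\le0$ and $y=0$.
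\end{proof}

\begin{proof}[Proof of Theorem \ref{teo-f}]
(i) Assume (a), so that $\omega(\Gamma)>0$. For every $c\in(a,b]$ close to $b$ we have $f(c)>0$. Theorem \ref{teo-ell}, applied on $[a,c]$, gives a solution $w\le c$ with $\gamma w\equiv c$. Since $\gamma w\le w^*$ a.e.~on $\Gamma$, we have $w^*=c$. Varying $c$ proves (d*), which trivially implies (d).

Assume (d), and pick $c<w^*$ such that $f\ge m>0$ on $[c,w^*]$. By (F4), the bounded nontrivial function $z:=(w-c)^+$ satisfies $\Delta z\ge m\chi_{\{z>0\}}\ge\lambda z$ for small $\lambda>0$. By Proposition \ref{emp} we cannot have $\rho\equiv1$, so (a) holds.

\smallskip
(ii) Let $w$ be as in (d). Since \eqref{H} fails and $f(w^*)>0$, we have $f>0$ on $(-\infty,w^*]$. For $K>0$ set
\[
y:=1-\frac{w^*-w}K\le1\,,\qquad\lambda:=1\wedge\frac1K\min_{[w^*-K,\,w^*]}f>0\,.
\]
Considering $\{y>0\}$ and $\{y\le0\}$ separately, we see that $f(w)/K\ge\lambda y$ a.e. Thus $z:=y-(1-\sigma)$ satisfies $\Delta z\ge\lambda y\ge\lambda z$ and $z\le\sigma\le\rho$. Proposition \ref{emp} yields $\sigma\le(w^*-w)/K$ a.e. Letting $K\to\infty$ we get $\sigma\equiv0$.

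Conversely, let $\sigma\equiv0$. Then $\rho_\lambda\to0$ locally uniformly as $\lambda\downarrow0$, and there is a decreasing sequence $0<\lambda_n\le2^{-n}$ with $\rho_{\lambda_n}\le2^{-n}$ in $E_n$. The function $w:=-\sum_{n\ge1}\rho_{\lambda_n}$ is continuous and negative, and $\Delta w=\sum_{n\ge1}\lambda_n(1-\rho_{\lambda_n})$. If $w(x)>-n/2$, then $\rho_{\lambda_j}(x)<1/2$ for some $j\le n$, so $\Delta w(x)\ge\lambda_n/2$. Hence (d) holds for any continuous $f>0$ such that $f\le\lambda_n/2$ on $(-n/2,-(n-1)/2]$ for every $n\ge1$.

\smallskip
(iii) Endow $M=\R\times\mathbb S^{N-1}$ with the complete metric $dr^2+e^{2(e^r-r)/(N-1)}g_{\mathbb S^{N-1}}$. For functions of $r$ alone,
\[
\Delta y=y''+(e^r-1)\,y'\,.
\]
Since $\Delta(-e^{-r})=1-2e^{-r}$, (F4) shows that $z:=(\frac14-e^{-r})^+$ satisfies $\Delta z\ge z$. As in (i), $M$ is stochastically incomplete.

For $r_0\le-1$, the function $y:=\frac15(1-(r-r_0)^2)$ satisfies $y-\Delta y\le1$ in $\{|r-r_0|<1\}$, because $|e^r-1|\le1$ there. It vanishes on the boundary of this precompact set, so $y\le\rho$ in it. Thus $\rho\ge1/5$ in $\{r\le-1\}$. Next, $\Delta e^{r/2}=\frac14(2e^r-1)e^{r/2}<0$ for $r<-1$, so $h:=(1-e^{(r+1)/2})^+$ is subharmonic by (F4). As $h\le1$ and $h\le5\rho$, Proposition \ref{exit}(i) gives $\sigma\ge h\not\equiv0$. The last assertion of (iii) now follows from (i) and (ii).
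\end{proof}

\begin{proof}[Proof of Theorem \ref{teo-par}]
\emph{Step 1: existence and uniqueness of the trace.} Let $u\in\mathcal S_\phi(u_0)$, with $|u|,|u_0|\le R$, and let $w$ be its primitive. By \eqref{dual}, $w(\cdot,t)\in\mathcal D$ and $\|\Delta w(\cdot,t)\|_\infty\le2R$ for every $t\in[0,T)$. Set $B(t):=\gamma w(\cdot,t)$. Condition \eqref{trace} says precisely that $B(t)=\int_0^tg\,ds$ for all $t$, so there is at most one trace. For $s<t$ we have
\[
(t-s)\,\phi(-R)\le w(\cdot,t)-w(\cdot,s)\le(t-s)\,\phi(R)\,.
\]
By Proposition \ref{tr}(ii), $B(t)-B(s)$ satisfies the same bounds. Thus $B$ is a Lipschitz curve in the Hilbert space $L^2(\Gamma)$, with $B(0)=0$. It is therefore the integral of its derivative $g$, and $\phi(-R)\le g\le\phi(R)$. So $u$ has trace $g\in\mathcal B_\phi$. Moreover, \eqref{tr-est} gives
\begin{equation}\label{unif}
\left|w(\cdot,t)-\int_0^tPg\,ds\right|\le C\,(1+t)\,\rho\qquad\forall t\in(0,T)\,,
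\end{equation}
where $C$ depends only on $R$ and $\phi(\pm R)$.

\smallskip
\emph{Step 2: injectivity and \eqref{iso}.} Let $u,\tilde u\in\mathcal S_\phi(u_0)$ and $Z:=w-\tilde w\in\mathcal X_\tau(M)$. Then
\[
\partial_tZ=\phi(u)-\phi(\tilde u)\,,\qquad\Delta Z=u-\tilde u\,.
\]
Since $\phi$ is nondecreasing and uniformly continuous on bounded intervals, $Z$ satisfies \eqref{epsdelta}. Let $c$ be the right-hand side of \eqref{iso}. By \eqref{unif}, $Z\le c+C\rho$ in $Q_\tau$, so $Z\le c$ by Proposition \ref{pmp}. Exchanging $u$ and $\tilde u$ gives $|Z|\le c$. The opposite inequality in \eqref{iso} holds because $\|\gamma v\|_\infty\le\|v\|_\infty$ for $v\in\mathcal D$. If $g=\tilde g$, then $Z=0$ for every $\tau$, and so $u-\tilde u=\Delta Z=0$.

\smallskip
\emph{Step 3: surjectivity and comparison.} Given $g\in\mathcal B_\phi$, apply Proposition \ref{exi} with $b=-a$ large. This produces a solution with trace $g$ and completes the proof of (i). By Step 2, the solutions given by Proposition \ref{exi} are the only ones with their data. Hence ordered data give ordered solutions. Conversely, let $u\le\tilde u$. Then $u_0\le\tilde u_0$ by \eqref{init}. Also, $\tilde w-w$ is nondecreasing in $t$, hence so is $\gamma(\tilde w-w)=\int_0^t(\tilde g-g)\,ds$. Thus $g\le\tilde g$, and (ii) is proved.

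\smallskip
\emph{Step 4: proof of \eqref{L1}.} Let $\overline u,\underline u\in\mathcal S_\phi(u_0)$ have traces $g\vee\tilde g$ and $g\wedge\tilde g$. By (ii), both $u$ and $\tilde u$ lie between $\underline u$ and $\overline u$. Hence $|\phi(u)-\phi(\tilde u)|\le\phi(\overline u)-\phi(\underline u)$ for every $x$ and almost every $t$. Set
\[
Z:=\int_0^t\left[\phi(\overline u)-\phi(\underline u)-P|g-\tilde g|\right]ds\,.
\]
Then $\Delta Z=\overline u-\underline u$ and $\partial_tZ\le\phi(\overline u)-\phi(\underline u)$, so \eqref{epsdelta} holds again. By \eqref{unif}, $Z\le C\rho$ in $Q_\tau$. Proposition \ref{pmp} gives $Z\le0$, which implies \eqref{L1}.

\smallskip
\emph{Step 5: proof of (iv).} Since $\gamma1=1$, a constant $\alpha$ is a solution with trace $\phi(\alpha)$. Hence $|u_n|\le R$ by (ii). By Proposition \ref{comp} with $\Omega_n=M$, every subsequence has a further subsequence that converges, in the stated sense, to an element of $\mathcal S_\phi(u_0)$. Estimate \eqref{unif} is uniform in $n$, and $\int_0^tPg_n\,ds\to\int_0^tPg\,ds$ pointwise because $\omega_x\ll\omega$. So the limit has trace $g$ and equals $u$. Therefore the whole sequence converges.
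\end{proof}

\begin{proof}[Proof of Theorem \ref{teo-fatou}]
A stochastically incomplete manifold is nonparabolic \cite{G1}, so (F3) applies. The exit times $\zeta_k$ from $E_k$ are almost surely finite and increase to $\zeta$. Since $\sigma(x)=\mathbb P_x(\zeta=+\infty)$, the strong Markov property shows that $\sigma(X_{\zeta_k})$ is the conditional probability of $\{\zeta=+\infty\}$ given the path up to time $\zeta_k$. By L\'evy's zero-one law it tends to $\chi_{\{\zeta=+\infty\}}$. By (F3) and \eqref{gamma} it also tends to $\chi_{\{X_\zeta\notin\Gamma\}}$. This proves the first assertion. The function $\rho$ is superharmonic with greatest harmonic minorant $\sigma$, so (F3) also gives
\begin{equation}\label{rho0}
\rho(X_r)\to0\qquad\text{almost surely on }\{X_\zeta\in\Gamma\}\,.
\end{equation}

Fix a Borel representative of $g$ with values in $[\phi(-R),\phi(R)]$. Let $\alpha\in\mathbb Q$ and $\beta:=\phi(\alpha)$. Let $\overline u$ and $\underline u$ be the solutions with data $(u_0\vee\alpha,\,g\vee\beta)$ and $(u_0\wedge\alpha,\,g\wedge\beta)$. By Theorem \ref{teo-par}(ii), both $u$ and the constant $\alpha$ lie between them, so $|\phi(u)-\beta|\le\phi(\overline u)-\phi(\underline u)$. Apply \eqref{unif} to $\overline u$ and $\underline u$ at the endpoints of a compact interval $I\subset[0,T)$. We obtain
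\[
\int_I|\phi(u)(x,t)-\beta|\,dt\le P\Big[\int_I|g(\cdot,t)-\beta|\,dt\Big](x)+C_{I,\alpha}\,\rho(x)\qquad\forall x\in M\,.
\]
By (F3) and \eqref{rho0}, almost surely on $\{X_\zeta\in\Gamma\}$ we have
\[
\limsup_{r\uparrow\zeta}\int_I|\phi(u)(X_r,t)-\beta|\,dt\le\int_I|g(X_\zeta,t)-\beta|\,dt\,,
\]
simultaneously for all $\beta\in\phi(\mathbb Q)$ and all $I$ with rational endpoints.

Fix such a path and a rational $\tau\in(0,T)$. Let $S$ be a step function on $(0,\tau)$ with rational break points and values in $\phi(\mathbb Q)$. Summing over its intervals and using the triangle inequality, we get
\[
\limsup_{r\uparrow\zeta}\left\|\phi(u)(X_r,\cdot)-g(X_\zeta,\cdot)\right\|_{L^1(0,\tau)}\le2\left\|g(X_\zeta,\cdot)-S\right\|_{L^1(0,\tau)}.
\]
Since $\phi(\mathbb Q)$ is dense in $\phi(\R)$, the right-hand side can be made arbitrarily small. Rational values of $\tau$ clearly suffice.
\end{proof}

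\begin{proof}[Proof of Theorem \ref{teo-jump}]
Existence is part of Proposition \ref{exi}.

\smallskip
\emph{Let $M$ be parabolic.} We use a localized form of Ole\u{\i}nik's uniqueness argument \cite[Chapter 5]{V}. Let $u,\tilde u$ be two solutions with the same initial datum, and let $Z$ be the difference of their primitives. Since $\overline\phi$ is monotone, $\partial_tZ\,\Delta Z=(p-\tilde p)(u-\tilde u)\ge0$. Fix $\tau\in(0,T)$ and $\eta\in C_c^\infty(M)$, and set $m:=\sup_{t\le\tau}\|\eta\nabla Z(\cdot,t)\|_2<+\infty$. Identity \eqref{en}, with $\eta^2$ in place of $\eta$, gives $\frac12m^2\le2\tau\|\partial_tZ\|_\infty\|\nabla\eta\|_2\,m$. Hence
\[
m\le4\tau\,\|\partial_tZ\|_\infty\,\|\nabla\eta\|_2\,.
\]
On a parabolic manifold compact sets have zero capacity \cite[Theorem 5.1]{G1}. So we can take $\eta=1$ on any given compact set, with $\|\nabla\eta\|_2$ arbitrarily small. Thus $\nabla Z=0$, and $u-\tilde u=\Delta Z=0$.

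\smallskip
\emph{Let $M$ be nonparabolic.} Let $a$ be a jump point of $\phi$. Choose $\phi(a-)<\beta_1<\beta_2<\phi(a+)$ and set $d:=\beta_2-\beta_1$. Pick $b>a$ so close to $a$ that $\phi(b+)-\phi(a+)<d$. Let $u_0:=a+\eta$, where $\eta\in C_c^\infty(M)$ is nontrivial and $0\le\eta\le b-a$. By nonparabolicity, $G_k\eta$ increases to a finite smooth function $G\eta$ with $-\Delta G\eta=\eta$.

Fix $i\in\{1,2\}$, take $\phi_n$ as in \eqref{phin} and set $a_n:=\phi_n^{-1}(\beta_i)$. If $r<a<r'$ are continuity points of $\phi$, then $\phi_n(r)<\beta_i<\phi_n(r')$ for large $n$. Hence $a_n\to a$. For large $n$, let $v_n$ be the solution given by (F5) to $\partial_tv_n=\Delta\phi_n(v_n)$ in $E_n$, with initial datum $a_n+\eta$ and boundary value $a_n$. Then $a_n\le v_n\le a_n+b-a$. For each $t$, the function $z_n:=\int_0^t[\phi_n(v_n)-\beta_i]\,ds$ is nonnegative, vanishes on $\partial E_n$, and satisfies $-\Delta z_n=a_n+\eta-v_n\le\eta$. So $z_n\le G_n\eta\le G\eta$. By Proposition \ref{comp} we obtain a solution $u_i$ to \eqref{pp}, with primitive $w_i=\int_0^tp_i\,ds$, such that
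\[
a\le u_i\le b\,,\qquad0\le w_i-\beta_i\,t\le G\eta\,.
\]

Suppose that $u_1=u_2$. Then, for every $t$, the function $h:=(w_2-w_1)(\cdot,t)-t\,d$ is harmonic and $|h|\le G\eta$. The maximum principle gives $|h|\le G\eta-G_k\eta$ in $E_k$, so $h=0$. Therefore $p_2-p_1=d$ a.e. On the set $\{u_1>a\}$, however, both $p_1$ and $p_2$ belong to $[\phi(a+),\phi(b+)]$, which has length less than $d$. Hence $u_1=a$ a.e.~in $Q_T$. This contradicts \eqref{init}, because $\eta\not\equiv0$. So $u_1\ne u_2$.
\end{proof}

\end{document}
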